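# Direct summands of homology diagrams: two short proofs and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Botnan, Oppermann and Steen state as their main theorem that a finite-dimensional representation of a finite category is a summand of the positive-degree homology of a diagram of spaces exactly when it can be written with matrices algebraic over the prime field. As printed, this is false for some fields of characteristic zero. We show by a short specialization argument that it holds over every field if one allows a direct sum of copies of the representation. We also prove the printed statement for exactly those fields over which it is true. Finally, we give a short proof, at full strength, of their classification of the finite categories over which zeroth homology has only indicator representations as indecomposable summands.

## 1. Introduction

Throughout, $X$ is a finite category, $F$ is a field, $k$ is its prime field, and $K$ is the field of elements of $F$ that are algebraic over $k$. A *representation* is a functor from $X$ to $F$-vector spaces. We call a representation $R$:

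- *$H_n$-realizable* if it is a direct summand of $H_n(D;F)$ for some functor $D\colon X\to\mathbf{Top}$. Disjoint unions give direct sums, so these representations form the "additive image" of [BBOS].
- *algebraic* if it is finite-dimensional and has bases in which all structure matrices have entries in $K$.
- an *indicator* if, up to isomorphism, every $R(x)$ is $F$ or $0$ and every structure map between nonzero spaces is the identity.

### Previous results

Carlsson and Zomorodian [CZ] realized multiparameter persistence modules over prime fields as homology in positive degree. Harrington, Otter, Schenck and Tillmann [HOST] extended this to integer coefficients. Degree zero was studied by Brodzki, Burfitt and Pirashvili [BBP] and, for rooted trees, by Bindua, Brüstle and Scoccola [BBS]. Aoki, Escolar and Tada [AET] classified the finite posets all of whose indecomposable representations are indicators.

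Bauer, Botnan, Oppermann and Steen [BBOS] give two characterizations for arbitrary finite categories. The first, which they call their main theorem (Result 7 and Theorem 10.5), is Theorem 1(a) and (b) below with $m=1$. The second, which leads their abstract (Result 4 and Theorem 7.1), is Theorem 2 below. I know of no other proofs of either.

### Results

**Theorem 1.** *Let $R$ be a finite-dimensional representation of $X$.*

*(a) If $R$ is algebraic, then $R$ is $H_n$-realizable for every $n\ge1$.*

*(b) If $R$ is $H_n$-realizable for some $n\ge0$, then $R^{\oplus m}$ is algebraic for some $m\ge1$.*

*(c) One can take $m=1$ in (b), for all $X$, $n$ and $R$, if and only if $F$ satisfies the following condition:*

> $(*)$ *For every finite-dimensional division algebra $\Delta$ over $K$, the only idempotents of $\Delta\otimes_KF$ are $0$ and $1$.*

*Condition $(*)$ holds if $F$ has positive characteristic, is algebraic over $\mathbb Q$, contains $\overline{\mathbb Q}$, or equals $\mathbb R$. It fails for $F=\mathbb Q(\pi,\sqrt{-1-\pi^2})$.*

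Thus, over any field and for $n\geq1$, $R$ is $H_n$-realizable if and only if some $R^{\oplus m}$ is algebraic. The printed statement cannot be proved for all fields, and (c) proves it wherever it is true.

A finite poset has *type $A$* if its Hasse graph is a path.

**Theorem 2** ([BBOS]). *Over any field, every indecomposable $H_0$-realizable representation of $X$ is an indicator if and only if $X$ is equivalent to a disjoint union of posets of the following kinds:*

1. *posets of type $A$;*
2. *posets with a greatest element whose removal leaves a disjoint union of posets of type $A$, each with a unique minimal element.*

The representations in Theorem 2 may be infinite-dimensional.

### What is new

The correction and the exact criterion in Theorem 1 are new. The proofs are simplified as follows.

- **Algebraicity.** The argument in [BBOS] uses radicals of endomorphism rings, a theorem of Cartier on field extensions, and central simple algebras. We prove (b) by writing down one intertwiner: if $pi=1$ splits off $R$ and $\bar i$ is a specialization of $i$, then $p\bar i$ is an isomorphism.
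- **Realization.** The argument in [BBOS] uses projective presentations, cell attachments, integral lattices, a change-of-field theorem and Galois theory. We use a simple root of one polynomial and the formula $H_1(BG;F)=G\otimes F$ for abelian $G$.
- **Classification.** The argument in [BBOS] treats monoids, parallel arrows, three orientations of $D_4$, a $D_5$ poset and cycles separately, and uses Kan extensions to transport obstructions. We use a representable functor, one construction with three lines in a plane, and a double cover, all defined directly on $X$.

No result of [BBOS] is assumed, and the ideas kept from it are credited where they occur. Besides textbook algebra and topology, we use the following results.

- **Zariski's lemma.** A field that is finitely generated as an algebra over a subfield is a finite extension of it.
- **Gabriel's theorem in type $A$.** Every representation of a poset of type $A$, of any dimension, is a direct sum of indicators. See [R] for a short proof.
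- **Krull–Schmidt–Azumaya** [AF, Theorem 12.6]. If a module is a direct sum of modules with local endomorphism rings, then each of its indecomposable summands is isomorphic to one of them. This applies to representations, which are modules over the category algebra.

## 2. Proof of Theorem 1(a) and (b)

### Proof of (a)

The finitely many matrix entries of $R$ generate a finite extension $L\subseteq F$ of $k$. So $R=W\otimes_LF$ for a representation $W$ over $L$.

Since $k$ is perfect, $L=k(\theta)$ for some $\theta$ whose minimal polynomial factors in $F[T]$ as $(T-\theta)g$ with $g(\theta)\ne0$. The Chinese remainder theorem gives
$$L\otimes_kF\cong F\times F[T]/(g),$$
where the first projection is multiplication. Hence $R$ is a summand of
$$W\otimes_L(L\otimes_kF)=W\otimes_kF=W\otimes_{\mathbb Z}F.$$

Let $BW(x)$ be the classifying space, formed with the nerve, of the discrete additive group $W(x)$. Let $D(x)$ be its $(n-1)$-fold suspension. Then $D$ is a functor, and there are natural isomorphisms
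$$H_n(D;F)\cong H_1(BW;F)\cong W\otimes_{\mathbb Z}F.\qquad\square$$

### Two preliminary facts

**Lemma 3.** *If $L/K$ is a finite field extension, then $L\otimes_KF$ is a field.*

*Proof.* Since $K$ is perfect, $L=K[T]/(g)$ with $g$ monic and irreducible. The coefficients of a monic factor of $g$ in $F[T]$ are polynomials in roots of $g$. They are therefore algebraic over $k$ and lie in $K$. So $g$ stays irreducible over $F$. $\square$

The next reduction follows [BBOS].

**Lemma 4.** *A finite-dimensional $H_n$-realizable $R$ is a summand of $V\otimes_kF$ for some finite-dimensional representation $V$ over $k$.*

*Proof.* We have $H_n(D;F)=H_n(D;k)\otimes_kF$. The image of the split inclusion of $R$ lies in the $F$-span of finitely many vectors of $H_n(D;k)$. Since $X$ is finite, these generate a finite-dimensional subrepresentation $V$. Restrict the retraction to $V\otimes_kF$. $\square$

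### Proof of (b)

By Lemma 4 there are maps $i\colon R\to V\otimes_kF$ and $p\colon V\otimes_kF\to R$ with $pi=1$. Choose bases of $R$ and $V$. For every morphism $f\colon x\to y$ we then have matrix identities
$$V(f)\,i_x=i_y\,R(f),\qquad R(f)\,p_x=p_y\,V(f),\qquad p_xi_x=1. \tag{1}$$

Let $B\subseteq F$ be the $K$-algebra generated by the entries of all these matrices, and let $L$ be its quotient by a maximal ideal. By Zariski's lemma, $m=[L:K]$ is finite. By Lemma 3, $E=L\otimes_KF$ is a field.

The quotient map $B\to L$ extends to a ring homomorphism from the subring $L\otimes_KB\subseteq E$ onto $L$ that fixes $L$. Denote it by a bar and apply it to matrices entrywise. It fixes each $V(f)$.

Put $T_x=p_x\bar i_x$. By (1) and its barred version,
$$R(f)\,T_x=p_y\,V(f)\,\bar i_x=T_y\,\overline{R(f)},\qquad\qquad \overline{T_x}=\bar p_x\bar i_x=1 .$$
The second identity gives $\det T_x\ne0$, so $T_x$ is invertible over $E$. The matrices $\overline{R(f)}$ define a representation $W$ over $L$, and the first identity now gives
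$$R\otimes_FE\cong W\otimes_LE .$$
Regarded over $F$, the left side is $R^{\oplus m}$. The right side is $W\otimes_KF$, which is algebraic. $\square$

Theorem 10.5 of [BBOS] is phrased for summands of $M\otimes_{\mathbb Z}F$, where $M$ is a diagram of abelian groups. Theorem 1 covers this formulation too. The proof of (a) produces such a summand, and it shows that every $M\otimes_{\mathbb Z}F$ is a homology representation.

## 3. When one copy suffices

### A counterexample to the printed statement

The following module is a known example in the theory of fields of definition; see Benson and Reichstein [BR, Section 6].

Let $F=\mathbb Q(a,b)$, where $a$ is transcendental and $a^2+b^2=-1$. Then $K=\mathbb Q$. Indeed, suppose $u+vb$ is algebraic over $\mathbb Q$, with $u,v\in\mathbb Q(a)$. Its conjugate $u-vb$ is then algebraic, and hence so are $u$ and $v^2(1+a^2)$. These two rational functions must be constant. Since $1+a^2$ is irreducible in $\mathbb Q[a]$, this forces $v=0$.

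Let $X$ be the quaternion group $Q_8$, viewed as a category with one object. The matrices
$$I=\begin{pmatrix}a&b\\ b&-a\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
satisfy $I^2=J^2=-1$ and $IJ=-JI$. They define a representation $R$ on $F^2$, generated by the first basis vector. By Maschke's theorem, $R$ is a summand of the regular representation $F[Q_8]$. The latter is $H_0(Q_8;F)$, where $Q_8$ is a discrete space, and also $H_n(Q_8\times S^n;F)$ for $n\ge1$. So $R$ is realizable in every degree.

If $R$ were algebraic, $\mathbb Q^2$ would be a vector space over the four-dimensional division algebra of rational quaternions. This is impossible.

The error in [BBOS] enters through Theorem 10.8, which asserts that a central division algebra remains a division algebra under field extension. In general it only remains central simple.

### Proof of Theorem 1(c)

**Sufficiency.** This step keeps the Krull–Schmidt idea of [BBOS]. Assume $(*)$, and let $U$ be a finite-dimensional indecomposable representation over $K$. By Fitting's lemma, $\operatorname{End}(U)$ has a nilpotent ideal whose quotient is a division algebra $\Delta$. Hence
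$$\operatorname{End}(U\otimes_KF)=\operatorname{End}(U)\otimes_KF$$
has a nilpotent ideal with quotient $\Delta\otimes_KF$. By $(*)$ it has no nontrivial idempotent, so $U\otimes_KF$ is indecomposable.

Now take $V$ as in Lemma 4 and decompose $V\otimes_kK$ into indecomposables. This writes $V\otimes_kF$ as a sum of algebraic indecomposables. By Krull–Schmidt, its summand $R$ is algebraic.

**Necessity.** Let $e\in\Delta\otimes_KF$ be a nontrivial idempotent, and let $\delta_1=1,\delta_2,\dots,\delta_d$ be a $K$-basis of $\Delta$. Let $X$ have two objects and $d$ parallel arrows $f_1,\dots,f_d$ from the first to the second. Put $\Delta\otimes_KF$ at both objects, and let $f_j$ act as left multiplication by $\delta_j$. This representation is algebraic.

Its summand $R$ given by $(\Delta\otimes_KF)e$ is $H_1$-realizable by (a). It has dimension $r$ at each object, with $0<r<d$. If $R$ were algebraic, the matrices $R(f_1)^{-1}R(f_j)$ would make $K^r$ a vector space over $\Delta$. Then $d$ would divide $r$, a contradiction.

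**The listed fields.** Suppose $F$ has positive characteristic, so that $K$ is a union of finite fields. Fix a $K$-basis of $\Delta$ containing $1$, and take two elements of $\Delta$. Their coordinates and the structure constants lie in a finite subfield of $K$. The span of the basis over this subfield is a finite ring without zero divisors, so it is commutative by Wedderburn's little theorem. Thus $\Delta$ is a field, and Lemma 3 gives $(*)$.

If $F$ is algebraic over $\mathbb Q$, then $K=F$. If $F\supseteq\overline{\mathbb Q}$, then $\Delta=K$. In both cases $(*)$ is immediate. If $F=\mathbb R$, then $K$ is real closed, and Frobenius's theorem shows that $\Delta\otimes_K\mathbb R$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$. Finally, the counterexample with $a=\pi$ shows that $(*)$ fails for $\mathbb Q(\pi,\sqrt{-1-\pi^2})$. $\square$

## 4. Proof of Theorem 2

For $S\colon X\to\mathbf{Set}$, write $F[S]$ for its linearization and $[v]$ for the basis vector given by $v\in S(x)$. We have $H_0(D;F)=F[\pi_0D]$, and sets are discrete spaces. So the $H_0$-realizable representations are the summands of the representations $F[S]$. We call them simply *realizable*.

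Both conditions in the theorem are invariant under equivalence of categories, and both can be checked on connected components. We therefore assume that $X$ is connected.

### Necessity

Assume that every indecomposable realizable representation is an indicator. Then every finite-dimensional realizable representation is a direct sum of indicators.

**Step 1: $X$ is equivalent to a poset.** Two morphisms $f,g\colon x\to y$ act identically on any sum of indicators, and hence on $F[X(x,-)]$. Applying them to $[\mathrm{id}_x]$ gives $f=g$.

So $X$ is a preorder, and we may assume it is a poset. Neighbours and degrees will refer to its Hasse graph $\Gamma$.

**Step 2: three lines.** We claim that there are no elements $z\le t$ and distinct elements $n_1,n_2,n_3\ne t$ with the following properties. Call $n_i$ *low* if $n_i<t$, and *high* otherwise.

- (i) $n_1$ and $n_2$ are comparable with $t$, while $n_3$ is high and $z\le n_3$.
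- (ii) The low $n_i$ are pairwise incomparable, and so are the high $n_i$.
- (iii) No low $n_i$ satisfies $z\le n_i$.

This configuration merges the $D_4$ and $D_5$ obstructions of [BBOS].

Suppose it occurs. Let $\ell_1,\ell_2,\ell_3\subset F^2$ be the lines spanned by $e_1$, $e_2$ and $e_1-e_2$. For $y\in X$ put
$$A(y)=\bigcap_{n_i\text{ low},\ y\le n_i}\ell_i,\qquad\qquad B(y)=\sum_{n_i\text{ high},\ n_i\le y}\ell_i,$$
where the empty intersection is $F^2$. Both families increase with $y$. If $y\le t$ then $B(y)=0$, and otherwise $A(y)=F^2$. So $R=A/B$ is a representation.

*$R$ is realizable.* Let $S(y)\subseteq R(y)$ be the image of $\{0,e_1,e_2\}\cap A(y)$. The structure maps preserve these sets. Since $n_3$ is high, $R(y)$ is one of $0$, $\ell_1$, $\ell_2$, $F^2$ or $F^2/\ell_i$. In each case the set $S(y)\setminus\{0\}$ is a basis; note that $e_1$ and $e_2$ coincide modulo $\ell_3$.

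The natural map $F[S]\to R$, $[v]\mapsto v$, has a section given on these bases by $v\mapsto[v]-[0]$. The section is natural because the same formula holds for $v=0$. (This base-point splitting appears in [BBP, BBOS].)

*$R$ is not a sum of indicators.* By (iii), $R(z)\to R(t)$ is the identity of $F^2$. By (ii), $R(n_i)$ is $\ell_i$ if $n_i$ is low and $F^2/\ell_i$ if $n_i$ is high. So by (i), each $\ell_i$ is the image or kernel of a structure map into or out of $R(z)=R(t)$.

A decomposition into indicators would split this plane into two lines. Images and kernels respect direct sums, so each of the three distinct lines $\ell_i$ would be one of those two. This contradiction proves the claim.

**Step 3: a vertex $t$ of degree at least $3$ is the greatest element.** If $t$ is not maximal, take $z=t$, an upper neighbour $n_3$, and two other neighbours $n_1,n_2$. This contradicts Step 2. Hence every non-maximal vertex has degree at most $2$.

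Suppose $t$ is maximal but not greatest. By connectedness, some edge leaves the set $\{y:y\le t\}$. It has the form $z<n_3$, with $z<t$ and $n_3\not\le t$.

There is only one upward path in $\Gamma$ from $z$ to $t$. Indeed, $z$ has at most one edge besides the edge to $n_3$, and each intermediate vertex has at most one edge besides the one by which it is entered. So exactly one neighbour of $t$ is $\ge z$. Taking two other neighbours as $n_1,n_2$ contradicts Step 2.

**Step 4: conclusion.** Suppose $X$ has a greatest element $t$. Every other vertex has degree at most $2$. A maximal element of $X\setminus\{t\}$ is adjacent to $t$, so it has at most one neighbour in $\Gamma-t$. Hence each component of $\Gamma-t$ is a path whose maximal elements are endpoints. Such a path has only one minimal element, since two would have a maximal element between them. Thus $X$ is of kind 2.

If $X$ has no greatest element, then all degrees are at most $2$, so $\Gamma$ is a path or a cycle. A path is of kind 1, so suppose $\Gamma$ is a cycle. Two different upward paths with the same endpoints would cover $\Gamma$ and end in a greatest element. So there are no such paths, and any assignment of maps to the edges defines a functor.

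Put the set $\{1,2\}$ at every vertex, the transposition on one edge, and the identity on the others. All maps in the linearization are invertible, so any nonzero indicator summand is nonzero at every vertex. If the linearization were a sum of indicators, transport once around the cycle would therefore be the identity. But it is the transposition, a contradiction. $\square$

### Sufficiency

It is enough to show that every $F[S]$ is a direct sum of indicators. Indeed, an indicator splits along the connected components of its support into indicators with endomorphism ring $F$. Krull–Schmidt–Azumaya then shows that every indecomposable summand of $F[S]$ is an indicator.

For kind 1, apply Gabriel's theorem. Let $X$ be of kind 2, with greatest element $t$. As in [BBOS], $S$ is the disjoint union of its fibres over the points of $S(t)$, so we may assume that $S(t)$ is a point.

Let $C$ be a component of $X\setminus\{t\}$, with least element $s$. We claim that
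$$F[S]\big|_{C\cup\{t\}}=I_C\oplus N_C,\qquad\text{where $I_C$ is an indicator and } N_C(t)=0.$$

- If $S(s)\neq\varnothing$, let $I_C$ be spanned by the images of one point of $S(s)$. Let $N_C(y)$ be the kernel of $F[S(y)]\to F[S(t)]=F$.
- If $S(s)=\varnothing$, the representation lives on $(C\setminus\{s\})\cup\{t\}$. This poset consists of at most two chains joined at $t$, so it has type $A$. Decompose by Gabriel's theorem. Let $I_C$ be the one summand that is nonzero at $t$, and let $N_C$ be the sum of the others.

Each $N_C$ lives on the type $A$ poset $C$, so it is a sum of indicators. Extended by zero, it is a subrepresentation of $F[S]$. All the $I_C$ have the same line at $t$. After rescaling their bases to agree there, they glue to one indicator $I\subseteq F[S]$. Therefore
$$F[S]=I\oplus\bigoplus_CN_C$$
is a direct sum of indicators. $\square$
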